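# Non-commutative ADE geometries: the general solution of the holomorphic wave equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belhaj, Rasmussen, Saidi and Sebbar represented the non-commutative ADE geometries by wave equations on $\mathbb C^3$ and found separated solutions for $A_1$. We determine all entire solutions, for every ADE type and every non-zero value of the non-commutativity. We also extend the separation of variables to higher rank $r$. For generic non-commutativity, an operator generalizing the angular momentum has multiplicity $r$ at zero and $r-1$ at every other complex number. Its eigenfunctions span a dense subspace of the quantum moduli space. Except possibly for $E_7$, they yield a unique convergent expansion of every wave function, and we characterize the coefficients exactly.

## 1 Introduction

Non-commutative (NC) coordinates arise on D-branes in a B-field [2], and they offer a way to treat singular Calabi-Yau spaces without blowing up or deforming [3]. In [1], an ADE surface $V(x,y,z)=0$ is replaced by the wave equation $V(X,Y,Z)\Psi=\epsilon\Psi$ at $\epsilon=0$, where $X,Y,Z$ are first-order operators with constant commutators. The holomorphic solutions form the quantum moduli space. For $A_1$, the authors separated variables, obtained Whittaker functions, and read their regularity at $\epsilon=0$ as a resolution of the singularity. They left open the general solution, the role of boundary conditions, and the regularity of the other geometries. We know of no later solution of these problems.

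The purpose of this paper is to solve them. Theorem 1 parameterizes the moduli space by boundary data, for all types and all non-zero commutators, and shows that it is regular at $\epsilon=0$. Our main results are Theorems 2 and 3, which describe its structure for generic commutators. Theorem 2 constructs all separated solutions and shows that they are counted by the rank of the Lie algebra. Theorem 3 shows that they are complete, and gives the analogue of the Fourier expansion available for $A_1$.

Several lines of earlier work are close to ours.

- The wave equation is a star-genvalue equation, and pairing it with a right-hand equation is standard for Wigner functions [4]. Its spectral theory on real phase space is given in [5]. That theory does not describe entire solutions of unrestricted growth.
- Apart from one exceptional case, Theorem 1 becomes, in suitable coordinates, an instance of the global Cauchy-Kovalevskaya theorem [6]. We prove it by a weighted estimate which also covers the exception.
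- Colin de Verdière [7] and Garay [8] quantized the Brieskorn lattice of a plane curve singularity, whose rank is the Milnor number. They work with formal or Borel-analytic series in $\hbar$. Related finiteness and index results for differential operators are found in [9, 10], and moment recursions for Schrödinger operators in [11].

The last group of results makes the number $r$ natural. What we add is that this number is attained by entire wave functions at finite non-commutativity, together with the rest of the spectrum and the expansion theorem.

Section 2 translates wave functions into linear functionals on polynomials. Section 3 establishes two normal forms with estimates. Section 4 solves the wave equations, and Section 5 discusses the scope of the results.

## 2 Basic correspondence

### 2.1 NC ADE geometries and the Moyal product

The ADE potentials are $V=x^2+g(y,z)$. The polynomial $g$ has weight $h$ when $y,z$ are given the weights $p\ge q$ below.

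| Type | $g$ | $(p,q,h)$ | rank $r$ |
|---|---|---|---|
| $A_{n-1}$, $n\ge2$ | $y^2+z^n$ | $(n,2,2n)$ | $n-1$ |
| $D_n$, $n\ge4$ | $y^2z+z^{n-1}$ | $(n-2,2,2n-2)$ | $n$ |
| $E_6$ | $y^3+z^4$ | $(4,3,12)$ | $6$ |
| $E_7$ | $y^3+yz^3$ | $(3,2,9)$ | $7$ |
| $E_8$ | $y^3+z^5$ | $(5,3,15)$ | $8$ |

In each case $r=(h-p)(h-q)/pq$. We put
$$s=p+q,\qquad \sigma=h-s,$$
and note that $\sigma>0$ except for $A_1$.

For $\Theta=(\alpha,\beta,\gamma)\neq0$, the NC coordinates of [1] are
$$X=x+\alpha\partial_y-\gamma\partial_z,\qquad Y=y+\beta\partial_z-\alpha\partial_x,\qquad Z=z+\gamma\partial_x-\beta\partial_y .$$
The operator $\hat V=V(X,Y,Z)$ is symmetrically ordered. We write $\mathcal M_\epsilon$ for the space of entire solutions of $\hat V\Psi=\epsilon\Psi$, with the topology of locally uniform convergence.

The combination $\beta X+\gamma Y+\alpha Z=\beta x+\gamma y+\alpha z$ contains no derivatives. We call its level planes *leaves*. If $\beta\ne0$, we use the coordinates $(w,y,z)$ with $w=x+(\gamma y+\alpha z)/\beta$, in which
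$$Y=y+\beta\partial_z,\qquad Z=z-\beta\partial_y,\qquad X=w-(\gamma Y+\alpha Z)/\beta. \tag{2.1}$$
If $\beta=0$, the same form is reached after a cyclic permutation of the coordinates. A linear change of $(y,z)$ preserves the form of $Y,Z$ and multiplies $\beta$ by its determinant.

For a polynomial $f(y,z)$, the symmetrically ordered operator $f(Y,Z)$ is left multiplication in the Moyal product,
$$f\star\Psi=\sum_{i,j\ge0}\frac{\beta^{i+j}(-1)^j}{i!\,j!}\,(\partial_y^i\partial_z^jf)(\partial_z^i\partial_y^j\Psi). \tag{2.2}$$
Regard $P=V-\epsilon$ as an element of $R=\mathbb C[y,z]$ depending on the parameters $w,\epsilon$. The wave equation then reads $P\star\Psi=0$.

We call $\Theta$ *generic* if $\beta\neq0$ and, in type $A$, also $\beta^2+\gamma^2\ne0$. In this case
$$P=g(y,z)+\big(w-(\gamma y+\alpha z)/\beta\big)^2-\epsilon. \tag{2.3}$$
For $r\ge2$, the part of $P$ of highest weight is $g$, except that in type $A$ the coefficient of $y^2$ becomes $1+\gamma^2/\beta^2\neq0$. We absorb this factor into $g$.

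To separate variables we need a second operator. Put $\check P(y,z)=P(-y,-z)$ and
$$\Lambda\Psi=\frac1{2\beta}\big(\Psi\star\check P-P\star\Psi\big). \tag{2.4}$$
This differential operator does not depend on $\epsilon$. It commutes with $w$, and with $\hat V$ because left and right multiplications commute. For $A_1$ with $\alpha=\gamma=0$ it equals $-2(y\partial_z-z\partial_y)$, a multiple of the angular momentum. A *stationary state* is a solution of
$$\hat V\Psi=\epsilon\Psi,\qquad \Lambda\Psi=\lambda\Psi. \tag{2.5}$$

### 2.2 Wave functions and moments

To a power series $\Psi$ in $y,z$ we attach the linear functional $T_\Psi(f)=(f\star\Psi)|_{y=z=0}$ on $R$. By (2.2),
$$\Psi=\sum_{i,j\ge0}T_\Psi(y^iz^j)\,\frac{(z/\beta)^i(-y/\beta)^j}{i!\,j!}, \tag{2.6}$$
so this is a bijection between power series and functionals.

Formula (2.2) also shows that $\Phi\star\check P$ and $P\star\Phi$ agree at the origin for every $\Phi$. Hence
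$$T_{P\star\Psi}(f)=T_\Psi(f\star P),\qquad T_{\Lambda\Psi}(f)=T_\Psi(Df),\qquad Df:=\frac{P\star f-f\star P}{2\beta}. \tag{2.7}$$
Formal solutions of the wave equation are thus the functionals on $R/(R\star P)$. The operator $D$ acts on this quotient, since $D(f\star P)=(Df)\star P$. At $\beta=0$ it reduces to $\{P,f\}=P_yf_z-P_zf_y$.

It remains to express convergence. All functionals below depend holomorphically on the parameters, and all bounds are uniform on compact sets of parameters. Given integer weights $p\ge q\ge1$, we call $T$ *$(p,q)$-small* if
$$\|T\|_\delta=\sup_m\frac{|T(m)|}{(\delta k^{1/p})^k}<\infty\qquad\text{for every }\delta>0. \tag{2.8}$$
Here $m$ runs over the monomials, $k$ is the weight of $m$, and $0^0=1$. We need three properties.

- **(S1)** $\Psi$ is entire if and only if $T_\Psi$ is $(1,1)$-small, and these seminorms define locally uniform convergence. This follows from (2.6), Cauchy's inequalities and $i!\,j!\le(i+j)^{i+j}\le(2e)^{i+j}i!\,j!$.
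- **(S2)** For $\delta\le1$, the $(p,q)$-seminorm $\|T\|_\delta$ dominates the $(1,1)$-seminorm $\|T\|_{p\delta}$. Indeed, $k=pi+qj$ satisfies $i+j\le k\le p(i+j)$.
- **(S3)** On the monomials $y^iz^j$ with $j$ bounded, the two notions of smallness coincide. Indeed, there $k=pi+O(1)$, $k^{k/p}\ge i^i$ and $(i+j)^{i+j}=O(2^ii^i)$.

## 3 Quantization of ADE curves

Let $R_K$ be the space of polynomials of weight at most $K$, where $K\ge1$, and let $E=py\partial_y+qz\partial_z$. For $t_1,t_2>0$ we use the submultiplicative norm
$$|f|=\sum|f_{ij}|\,t_1^it_2^j,\qquad f=\sum f_{ij}y^iz^j .$$
We write $|f|_t$ when $(t_1,t_2)=(t^p,t^q)$. Then (2.8) gives
$$|T(f)|\le\|T\|_\delta\,|f|_t\qquad(f\in R_K,\ t=\delta K^{1/p}). \tag{3.1}$$
Constants $C$ may depend on $P$, on the compact set of parameters and on an upper bound for $|\beta|$. Any further dependence is shown by a subscript.

A monomial of weight $k$ has degree at most $k$. For $f\in R_K$, the quantity $t_1^it_2^j|\partial_y^i\partial_z^jf|$ is therefore at most $K^{i+j}|f|$, and at most $K^{i+j-1}|Ef|$ if $i+j\ge1$. Only the terms of (2.2) with $i+j$ odd contribute to $D$. So, whenever $\kappa=K/(t_1t_2)\le1$,
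$$|f\star P-fP|\le C\kappa|P||f|,\qquad |\{P,f\}|\le C\frac{|P||Ef|}{t_1t_2},\qquad |Df-\{P,f\}|\le C\kappa^2\frac{|P||Ef|}{t_1t_2}. \tag{3.2}$$
These three constants depend on $P$ only through its degree.

### 3.1 Division by the potential

In this subsection $P$ and the weights $p\ge q$ are arbitrary. We call a monomial $v$ of $P$ *leading* if it has the highest weight, if it has the least power of $y$ or the least power of $z$ among the monomials of $P$ of that weight, and if its coefficient vanishes for no value of the parameters. Let $\mathcal N_v$ be the span of the monomials not divisible by $v$.

**Lemma 1.** *If $v$ is leading, then $R=\mathcal N_v\oplus R\star P$. Every $(p,q)$-small functional on $\mathcal N_v$ extends uniquely to a functional that vanishes on $R\star P$. The extension is $(p,q)$-small, holomorphic in the parameters, and continuous in the data.*

*Proof.* Divide $P$ by the coefficient of $v$. Take $(t_1,t_2)=(\theta t^p,t^q)$ if $v$ has the least power of $y$, and $(t^p,\theta t^q)$ otherwise. For a small fixed $\theta\le1$ and all large $t$, we have $|P-v|\le|v|/4$.

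Write $f=f_0+Qv$ with $f_0\in\mathcal N_v$, so that $|f|=|f_0|+|Q||v|$. The map $Sf=f_0+Q\star P$ preserves $R_K$. By (3.2), $|Sf-f|\le|f|/2$ when $t$ is large and $\kappa$ is small. Thus $S$ is invertible on every $R_K$, which proves the decomposition. The projection onto $\mathcal N_v$ is $f\mapsto(S^{-1}f)_0$. It is holomorphic in the parameters, and has norm at most $2$ on $R_K$ under the same conditions on $t$ and $\kappa$.

Now take $t=\delta K^{1/p}$. Then $t\to\infty$ and $\kappa\to0$ as $K\to\infty$, because $s>p$. A monomial $m\in\mathcal N_v$ of weight $k\le K$ has $|m|\ge(\theta\delta k^{1/p})^k$. For large $K$ and $f\in R_K$ it follows that
$$|T(f)|\le2\,\big\|T|_{\mathcal N_v}\big\|_{\theta\delta}\,|f|\le2\,\big\|T|_{\mathcal N_v}\big\|_{\theta\delta}\,|f|_t .$$
The remaining values of $K$ involve only finitely many monomials. ∎

### 3.2 A normal form adapted to the stationary states

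We now assume that $P=g+(\text{terms of lower weight})$, where $g$ is a fixed polynomial of pure weight $h>s$ with an isolated critical point. This covers (2.3) for $r\geq2$.

Let $\phi_0=1,\phi_1,\dots,\phi_{r-1}$ be a monomial basis of $R/(g_y,g_z)$. Since $g_y,g_z$ form a regular sequence,
$$J(\xi):=\sum_a\xi^{\operatorname{wt}\phi_a}=\frac{(1-\xi^{h-p})(1-\xi^{h-q})}{(1-\xi^p)(1-\xi^q)}. \tag{3.3}$$
In particular, the number of basis elements is $(h-p)(h-q)/pq$, which is the rank in the ADE cases.

The next lemma is the classical reduction in the Brieskorn lattice (compare [12]), with the bounds that we need.

**Lemma 2.** *There are linear maps $\pi_0,Q_0,U_0$ on $R$, homogeneous of weights $0,-h,-\sigma$, such that*
$$f=\pi_0f+(Q_0f)\,g+\{g,U_0f\}.$$
*Here $\pi_0f$ is a combination of the $\phi_a$, the polynomial $U_0f$ has no constant term, and*
$$|\pi_0f|_t\le C|f|_t,\qquad |Q_0f|_t\le Ct^{-h}|f|_t,\qquad |EU_0f|_t\le Ct^{-\sigma}|f|_t .$$

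*Proof.* It suffices to treat a monomial $f$ of weight $k$, with $t=1$. Write $f=\pi_0f+Ag_y+Bg_z$ with all terms of weight $k$. The ideal $(g_y,g_z)$ contains a power of $y$ and a power of $z$, and all but finitely many monomials are multiples of one of these. Multiplying fixed representations of the two powers, we can keep $|\pi_0f|_1$, $|A|_1$ and $|B|_1$ bounded independently of $f$.

If $A=B=0$, put $Q_0f=U_0f=0$. Otherwise $k>\sigma$, because $A$ and $B$ have weights $k-\sigma-q$ and $k-\sigma-p$. In that case put
$$b=\frac{A_y+B_z}{k-\sigma},\qquad u=\frac{qzA-pyB}{k-\sigma}.$$
Euler's identity for $A$ and $B$ gives $u_z=A-pyb$ and $u_y=qzb-B$. Hence $\{g,u\}=Ag_y+Bg_z-hbg$, and we take $Q_0f=hb$ and $U_0f=u$. The degrees of $A$ and $B$ are less than $k-\sigma$, so $|b|_1\le|A|_1+|B|_1$. Finally, $Eu=qzA-pyB$ has bounded norm. ∎

**Lemma 3.** *For all values of $\beta$ and of the parameters, the classes of*
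$$1\qquad\text{and}\qquad D^\ell\phi_a\quad(1\le a\le r-1,\ \ell\ge0) \tag{3.4}$$
*form a basis of $R/(R\star P)$. Let $T_0,T_{a\ell}$ be the dual functionals. Their values are polynomials in $\beta$ and in the coefficients of $P-g$, and $T_{a\ell}$ vanishes on $R_K$ if $\ell>K$. There is $\tau\ge1$ such that, for $f\in R_K$ and $t\ge\tau K^{1/s}$,*
$$|T_0(f)|\le C|f|_t,\qquad |T_{a\ell}(f)|\le C\,\frac{(Ct^{-\sigma})^\ell}{\ell!}\,|f|_t,\qquad |Df|_t\le CKt^\sigma|f|_t. \tag{3.5}$$

*Proof.* Define
$$Gf=\pi_0f+(Q_0f)\star P+DU_0f .$$
By Lemma 2, $1-G$ strictly lowers the weight. The series $G^{-1}=\sum_j(1-G)^j$ is therefore finite on each $R_K$. Put $\pi=\pi_0G^{-1}$ and $U=U_0G^{-1}$. Then $f\equiv\pi f+DUf$ modulo $R\star P$. Since $U$ lowers the weight by at least $\sigma\geq1$, iteration gives the finite sum
$$f\equiv\sum_{\ell\ge0}D^\ell\pi U^\ell f \pmod{R\star P}. \tag{3.6}$$
As $D1=0$, the image of $R_K$ in the quotient is spanned by $1$ and the $D^\ell\phi_a$ with $\operatorname{wt}\phi_a+\ell\sigma\le K$.

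The highest-weight part of $Q\star P$ is $g$ times that of $Q$. The image of $R_K$ thus has dimension $\dim R_K-\dim R_{K-h}$, where $R_0=\mathbb C$ and $R_j=0$ for $j<0$. From (3.3) and $h=\sigma+p+q$ one finds
$$1+\frac{J(\xi)-1}{1-\xi^\sigma}=\frac{1-\xi^h}{(1-\xi^p)(1-\xi^q)} .$$
Summing the coefficients up to $\xi^K$ shows that the number of spanning elements equals this dimension. So (3.4) is a basis.

By (3.6), $T_0(f)$ is the coefficient of $1$ in $\pi f$, and
$$T_{a\ell}(f)=\text{the coefficient of }\phi_a\text{ in }\pi U^\ell f. \tag{3.7}$$
This proves the statements on polynomial dependence and vanishing.

For $t\ge1$ we have $|P|_t\le Ct^h$ and $|P-g|_t\le Ct^{h-1}$. With $Q=Q_0f$ and $u=U_0f$,
$$Gf-f=(Q\star P-QP)+Q(P-g)+(Du-\{P,u\})+\{P-g,u\}.$$
By (3.2) and Lemma 2, its norm is at most $C(Kt^{-s}+t^{-1})|f|_t$. This is at most $|f|_t/2$ if $\tau$ is large. Hence $|\pi f|_t\le C|f|_t$ and $|EUf|_t\le C_1t^{-\sigma}|f|_t$ for some constant $C_1$.

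We claim that $|U^\ell f|_t\le(C_1t^{-\sigma})^\ell|f|_t/\ell!$. The map $U$ lowers the weight and produces no constant term. Only the components of $Uf$ of weight at least $\ell$ therefore contribute to $U^{\ell-1}(Uf)$. Their total norm is at most $|EUf|_t/\ell$, and the claim follows by induction. With (3.7) this gives the first two bounds in (3.5). The third follows from (3.2). ∎

## 4 Solution of the wave equations

### 4.1 Boundary data

**Theorem 1.** *Let $V$ be an ADE potential and let $\Theta\ne0$.*

*(a) Exclude the case $E_7$ with $\alpha=\beta=0$. There are linear coordinates $(w,y',z')$ such that*
$$\Psi\mapsto\big(\partial_{y'}^j\Psi|_{y'=0}\big)_{0\le j<d}$$
*is an isomorphism from $\mathcal M_\epsilon$ onto the space of $d$-tuples of entire functions of $(w,z')$. Here $d=\deg V$, unless the leaves are the planes $z=\text{const}$ or, for $D_4$, the planes $y\pm iz=\text{const}$. For those leaves, $d=2$ in types $A$ and $D$, and $d=3$ in type $E$.*

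*(b) For $E_7$ with $\alpha=\beta=0$, the map $\Psi\mapsto(\Psi,\partial_z\Psi)|_{z=0}$ is a bijection from $\mathcal M_\epsilon$ onto the pairs of entire functions of $(x,y)$ that are $O(e^{\delta|x|^3})$ for every $\delta>0$, locally uniformly in $y$.*

*In both cases, the solution with given data is an entire function of $\epsilon$.*

*Proof.* (a) Suppose that $P$ has degree $d$ in the leaf coordinates $(y',z')$ and contains $z'^d$ with a constant non-zero coefficient. Then $z'^d$ is leading for the weights $(1,1)$. By (2.6), the moments $T(y'^iz'^j)$ with $j<d$ encode the stated boundary data. The assertion follows from Lemma 1 and (S1).

Such coordinates exist with $d=\deg V$ if the top-degree form of $V$ does not vanish identically on the leaf through the origin. That form is $x^2+y^2+z^2$ for $A_1$, $z(y^2+z^2)$ for $D_4$, $yz^3$ for $E_7$, and a power of $z$ otherwise. Its linear factors give exactly the special leaves listed in (a), and the case (b). On the special leaves we use the monomial $x^2$ in types $A$ and $D$, and $y^3$ in type $E$.

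(b) Now $y$ is a parameter, and the leaf coordinates $(x,z)$ are as in (2.1) with $\beta$ replaced by $-\gamma$. We have $P=x^2+yz^3+y^3-\epsilon$, and we give $(x,z)$ the weights $(3,2)$.

Over $y\ne0$ the monomial $z^3$ is leading. By (S1), (S3) and Lemma 1, the functional of any entire solution is $(3,2)$-small, uniformly on each circle $|y|=\text{const}>0$. The moments are entire in $y$, so the maximum principle extends the bounds to the disc.

The monomial $x^2$ is leading for all $y$. By Lemma 1 and (S2), entire solutions therefore correspond bijectively to $(3,2)$-small data $T(z^j)$, $T(xz^j)$. By (2.6), this means that the coefficients of $x^j$ in the two boundary functions are $O(\delta^jj^{-j/3})$ for every $\delta>0$. That is the stated growth condition. ∎

Every NC ADE geometry is thus regular at $\epsilon=0$ in the sense of [1]. The proof of (a) applies to any polynomial $V$ whose top-degree form does not vanish on the leaf through the origin. It therefore confirms, for almost all $\Theta$, the regularity that [1] anticipated for general surfaces.

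Some restriction on $\Theta$ is needed in that generality. Take $V=xy$ and $\alpha=\gamma=0$, so that the equation is $x(y+\beta\partial_z)\Psi=\epsilon\Psi$. For $\epsilon=0$ it has the solutions $F(x,y)e^{-yz/\beta}$. For $\epsilon\ne0$, comparing the lowest powers of $x$ gives $\Psi=0$.

### 4.2 Stationary states

In Sections 4.2–4.4, the rank is $r\ge2$ and $\Theta$ is generic. Let $\Psi_0$ and $\Psi_{a\ell}$ be the series (2.6) of $T_0$ and $T_{a\ell}$, and put
$$\Psi_a(\lambda)=\sum_{\ell\ge0}\lambda^\ell\,\Psi_{a\ell},\qquad 1\le a\le r-1 .$$
Each Taylor coefficient in $y,z$ is a polynomial in $w,\epsilon,\lambda$, given by the finite formula (3.7).

**Theorem 2.** *The functions $\Psi_0$ and $\Psi_a(\lambda)$ are entire in $(w,y,z,\epsilon,\lambda)$. Locally uniformly in $(w,\epsilon,\lambda)$, they satisfy*
$$|\Psi|\le C_\beta\exp\!\big(C_\beta(|y|^{s/p}+|z|^{s/q})\big). \tag{4.1}$$
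*For every $\epsilon$ and $\lambda$, the entire solutions of (2.5) form a free module over the entire functions of $w$, with basis*
$$\Psi_0,\Psi_1(0),\dots,\Psi_{r-1}(0)\quad\text{if }\lambda=0,\qquad\qquad\Psi_1(\lambda),\dots,\Psi_{r-1}(\lambda)\quad\text{if }\lambda\ne0 .$$
*On each leaf, including the one through the singular point, the same functions form a basis of all formal power series solutions.*

*Proof.* By (2.7), a formal solution on a leaf is a functional on $R/(R\star P)$ with $T\circ D=\lambda T$. On the basis (3.4) this condition reads
$$\lambda T(1)=0,\qquad T(D^\ell\phi_a)=\lambda^\ell\,T(\phi_a).$$
Thus $\Psi=T(1)\Psi_0+\sum_aT(\phi_a)\Psi_a(\lambda)$, with unique coefficients subject only to $\lambda T(1)=0$. If $\Psi$ is entire, these coefficients are entire in $w$.

It remains to prove convergence. Apply (3.5) to $y^iz^j$, with $K=pi+qj$ and $t=\tau K^{1/s}$. For the functionals of $\Psi_0$ and $\Psi_a(\lambda)$ we get
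$$|T(y^iz^j)|\le Ce^{C|\lambda|}\tau^KK^{K/s}\le e^{C|\lambda|}\,C^{1+i+j}\,(i!)^{p/s}(j!)^{q/s}, \tag{4.2}$$
where we used $K^K\le2^K(pi)^{pi}(qj)^{qj}$. The series (2.6) is then dominated by a multiple of
$$\sum_i\frac{(C|z/\beta|)^i}{(i!)^{q/s}}\;\sum_j\frac{(C|y/\beta|)^j}{(j!)^{p/s}} .$$
This proves locally uniform convergence in all variables, and the bound (4.1). ∎

### 4.3 Expansion of the general wave function

We consider series
$$\Psi=c_0(w)\,\Psi_0+\sum_{a=1}^{r-1}\sum_{\ell\ge0}c_{a\ell}(w)\,\Psi_{a\ell},\qquad \Psi_{a\ell}=\frac1{\ell!}\,\partial_\lambda^\ell\Psi_a(\lambda)\Big|_{\lambda=0}, \tag{4.3}$$
with entire coefficients that satisfy, locally uniformly in $w$,
$$|c_{a\ell}(w)|\le C_\delta\big(\delta\,\ell^{(h-q)/p}\big)^\ell\qquad\text{for every }\delta>0. \tag{4.4}$$

**Theorem 3.** *Let $\epsilon\in\mathbb C$.*

*(a) Under (4.4), the series (4.3) converges locally uniformly on $\mathbb C^3$ to an element of $\mathcal M_\epsilon$. Its coefficients are recovered as*
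$$c_0=\Psi|_{y=z=0},\qquad c_{a\ell}=(\phi_a\star\Lambda^\ell\Psi)|_{y=z=0}.$$

*(b) For $A_{n-1}$, $D_n$, $E_6$ and $E_8$, every element of $\mathcal M_\epsilon$ is such a series. For $E_7$, these series form a dense proper subspace of $\mathcal M_\epsilon$.*

*(c) For all types, the stationary states span a dense subspace of $\mathcal M_\epsilon$.*

*Proof.* We first show that the series (4.3) with (4.4) are exactly the solutions whose functional is $(p,q)$-small. Note that $(h-q)/p=1+\sigma/p$. Fix $\delta>0$ and put $t=\delta K^{1/p}$. Since $p<s$, the bounds (3.5) apply for all large $K$.

Suppose that (4.4) holds, and use it with a second number $\delta'$. For $f\in R_K$ with $K$ large and $\ell\le K$,
$$|c_{a\ell}T_{a\ell}(f)|\le C_{\delta'}\big(\delta'\ell^{1+\sigma/p}\big)^\ell\,\frac{(C\delta^{-\sigma}K^{-\sigma/p})^\ell}{\ell!}\,|f|_t\le C_{\delta'}\big(Ce\,\delta'\delta^{-\sigma}\big)^\ell|f|_t .$$
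For $\ell>K$ the left side vanishes, so the small values of $K$ affect only finitely many $\ell$. Choosing $\delta'$ small gives $\|c_{a\ell}T_{a\ell}\|_\delta\le C_\delta2^{-\ell}$. Also $\|T_0\|_\delta<\infty$ by (3.5).

The series of functionals thus converges in every seminorm (2.8) to a $(p,q)$-small functional $T$ that vanishes on $R\star P$. By (S1) and (S2), the series (4.3) converges locally uniformly. Evaluation on the basis (3.4) gives $c_0=T(1)$ and $c_{a\ell}=T(D^\ell\phi_a)$. Together with (2.7), this proves (a).

Conversely, let $T$ be $(p,q)$-small and vanish on $R\star P$. Define $c_0$ and $c_{a\ell}$ by the same formulas, and take $K=\operatorname{wt}\phi_a+\ell\sigma$. For large $\ell$, (3.1) and (3.5) give
$$|c_{a\ell}|\le\|T\|_\delta\,(CKt^\sigma)^\ell\,t^{\operatorname{wt}\phi_a}=\|T\|_\delta\,\big(C\delta^\sigma K^{1+\sigma/p}\big)^\ell\,t^{\operatorname{wt}\phi_a}.$$
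Here $K\le C\ell$, the last factor grows polynomially in $\ell$, and $\delta$ is arbitrary. So (4.4) holds. The resulting series agrees with $T$ on the basis (3.4), and hence equals $T$.

We turn to (b). In all types but $E_7$, the polynomial $g$ contains a pure power $v$ of $z$, which is leading for the weights $(p,q)$. The monomials of $\mathcal N_v$ have bounded degree in $z$. By (S1), (S3) and Lemma 1, the functional of every entire solution is $(p,q)$-small.

For $E_7$, the monomial $v=yz^3$ is leading both for $(1,1)$ and for $(3,2)$. The space $\mathcal N_v$ is spanned by the $y^iz^j$ with $j\le2$ and by the powers of $z$. Given the functional $T$ of an entire solution, let $T^{(n)}$ be the solution with the same values on the monomials of $\mathcal N_v$, except that $T^{(n)}(z^j)=0$ for $j>n$. It is $(3,2)$-small by (S3) and Lemma 1. In the $(1,1)$-seminorms,
$$\big\|(T-T^{(n)})|_{\mathcal N_v}\big\|_\delta\le2^{-n}\|T\|_{\delta/2}.$$
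So $T^{(n)}\to T$ by the continuity in Lemma 1, which proves density. The subspace is proper because the data $T(z^j)=j^{5j/6}$ are $(1,1)$-small but not $(3,2)$-small.

Finally, $\Psi_{a\ell}=\frac1{2\pi i}\oint\Psi_a(\lambda)\lambda^{-\ell-1}d\lambda$ is a locally uniform limit of Riemann sums of stationary states. Thus (c) follows from (b). ∎

Theorems 2 and 3 hold with the same proofs for $V+f(y,z)$, where $f$ is any polynomial of weight less than $h$. For $E_7$ this may add the monomial $z^4$, but $yz^3$ remains leading for both systems of weights. All $\phi_a$ have weight less than $h$ in the ADE cases, so the miniversal deformations are covered. Deformed geometries were introduced in [1] but not analyzed there.

### 4.4 The classical limit

The $r$ states with $\lambda=0$ correspond to the cycles of the classical curve. Fix $\alpha/\beta$, $\gamma/\beta$, $w$ and $\epsilon$, and suppose that the curve $\Sigma=\{P=0\}$ contains no critical point of $P$.

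The form $\omega=dz/P_y=-dy/P_z$ is regular and nowhere zero on $\Sigma$, and $\{P,f\}\,\omega=df$. Hence $f\mapsto f\omega$ identifies $R/(PR+\{P,R\})$ with the algebraic one-forms on $\Sigma$ modulo exact forms. For a smooth affine curve, this quotient is $H^1(\Sigma,\mathbb C)$ [13]. Lemma 3 at $\beta=0$ shows that the classes $\phi_a\omega$, $0\le a<r$, form a basis of it. Therefore
$$\Gamma\mapsto\Psi_\Gamma=\Big(\oint_\Gamma\omega\Big)\Psi_0+\sum_{a=1}^{r-1}\Big(\oint_\Gamma\phi_a\omega\Big)\Psi_a(0)$$
is an isomorphism from $H_1(\Sigma,\mathbb C)$ onto the stationary states on the leaf with $\lambda=0$.

The moments of $\Psi_\Gamma$ are polynomials in $\beta$. At $\beta=0$ they equal $\oint_\Gamma f\omega$, since both functionals vanish on $PR+\{P,R\}$ and agree on the $\phi_a$. The bound (4.2) is uniform for bounded $\beta$. So, locally uniformly in $(y,z)$,
$$\lim_{\beta\to0}\Psi_\Gamma(\beta y,\beta z)=\oint_{(\eta,\zeta)\in\Gamma}e^{\eta z-\zeta y}\,\omega .$$

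### 4.5 The cases $A_{n-1}$ and $A_1$

Consider $A_{n-1}$ with $n\geq3$, $\alpha=\gamma=0$ and $\lambda=0$, and put $\mu_k=T(z^k)$. The functional $T$ vanishes on $D(yz^k)$, $Dz^{k-1}$ and $z^{k-1}\star P$. Eliminating the moments that contain $y$ gives the familiar recursion (compare [11])
$$(2k+n)\,\mu_{k+n-1}=2k(\epsilon-w^2)\,\mu_{k-1}-2\beta^2k(k-1)(k-2)\,\mu_{k-3},\qquad k\ge0 .$$
The free data are $\mu_0,\dots,\mu_{n-2}$, in agreement with Theorem 2. At the singular values $w=\epsilon=0$,
$$\mu_{j+n+2}=-\frac{2\beta^2(j+1)(j+2)(j+3)}{2j+n+6}\,\mu_j .$$
The basis states then restrict on $z=0$ to hypergeometric series in $y$ of order $(n+2)/n=s/p$. The exponent of $|y|$ in (4.1) is thus attained.

For completeness we revisit $A_1$, with $N^2=\alpha^2+\beta^2+\gamma^2\ne0$. A complex rotation brings $\Theta$ to $\alpha=\gamma=0$, $\beta=N$, and then
$$\hat V=w^2+y^2+z^2+2N(y\partial_z-z\partial_y)+N^2(\partial_y^2+\partial_z^2).$$
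The first-order term is missing from the reduced operator in [1], and it shifts the Whittaker parameter. Moreover, an entire eigenfunction of the angular momentum must have an integer angular number $m$.

For each $m$, the radial equation is a confluent hypergeometric equation with one regular solution up to a factor. With $\xi=i(y^2+z^2)/N$ it gives
$$(y\pm iz)^{|m|}\,e^{-\xi/2}\,{}_1F_1\!\Big(\frac{1+|m|-m}{2}-\frac{i(\epsilon-w^2)}{4N};\,|m|+1;\,\xi\Big),$$
where $\pm$ is the sign of $m$. The Fourier series of an entire function under rotations of $(y,z)$ converges locally uniformly. Every element of $\mathcal M_\epsilon$ is therefore a series in these functions, with entire coefficients in $w$.

## 5 Discussion

The quantum moduli spaces of [1] are now determined for all ADE types and all $\Theta\neq0$. For generic $\Theta$, the spectrum of $\Lambda$ recovers the rank of the Lie algebra, and its multiplicities do not jump at the singular value $\epsilon=0$. The case $A_1$ turns out to be atypical. Its angular momentum is quantized, whereas in higher rank every complex number is an eigenvalue of $\Lambda$.

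The genericity assumption in Theorem 2 cannot be dropped. For $E_8$ with $\beta=0$ and $\gamma\ne0$, the potential on a leaf has highest-weight part $x^2+z^5$. The same proof then gives four states with $\lambda=0$ instead of eight.

Two questions remain open. For $E_7$, we have not decided whether the series (4.3) converges for every solution outside the dense subspace of Theorem 3. For leaves of dimension greater than two, a finite count of stationary states would presumably require further commuting operators.

## References

[1] A. Belhaj, J. Rasmussen, E. H. Saidi, A. Sebbar, *Non-commutative ADE geometries as holomorphic wave equations*, hep-th/0504049.

[2] N. Seiberg, E. Witten, *String theory and noncommutative geometry*, JHEP 09 (1999) 032.

[3] D. Berenstein, R. G. Leigh, *Non-commutative Calabi-Yau manifolds*, Phys. Lett. B 499 (2001) 207.

[4] T. Curtright, D. Fairlie, C. Zachos, *Features of time-independent Wigner functions*, Phys. Rev. D 58 (1998) 025002.

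[5] M. de Gosson, F. Luef, *A new approach to the ⋆-genvalue equation*, arXiv:0808.0489; N. C. Dias, M. de Gosson, F. Luef, J. N. Prata, *A deformation quantization theory for non-commutative quantum mechanics*, arXiv:0911.1209.

[6] J. Persson, *Linear Goursat problems for entire functions when the coefficients are variable*, Ann. Scuola Norm. Sup. Pisa (3) 23 (1969) 87. See also the review in H. Yamane, *Global Fuchsian Cauchy problem*, J. Math. Sci. Univ. Tokyo 7 (2000) 147.

[7] Y. Colin de Verdière, *Singular Lagrangian manifolds and semiclassical analysis*, Duke Math. J. 116 (2003) 263.

[8] M. D. Garay, *Perturbative expansions in quantum mechanics*, math-ph/0502027; *Analytic geometry and semi-classical analysis*, arXiv:0705.2950.

[9] J. C. McConnell, J. C. Robson, *Homomorphisms and extensions of modules over certain differential polynomial rings*, J. Algebra 26 (1973) 319.

[10] K. Hiroe, *Index of rigidity of differential equations and Euler characteristic of their spectral curves*, arXiv:1907.12846.

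[11] X. Han, S. A. Hartnoll, J. Kruthoff, *Bootstrapping matrix quantum mechanics*, Phys. Rev. Lett. 125 (2020) 041601; D. Berenstein, G. Hulsey, *Bootstrapping simple QM systems*, arXiv:2108.08757.

[12] E. Brieskorn, *Die Monodromie der isolierten Singularitäten von Hyperflächen*, Manuscripta Math. 2 (1970) 103; J.-P. Françoise, *Relative cohomology and volume forms*, Banach Center Publ. 20 (1988) 207.

[13] A. Grothendieck, *On the de Rham cohomology of algebraic varieties*, Publ. Math. IHÉS 29 (1966) 95.
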